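\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mt}{\mathbb{M}}
\newcommand{\Nt}{\mathbb{N}}
\newcommand{\Bt}{\mathbb{B}}
\newcommand{\Ct}{\mathbb{C}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Sr}{\mathsf{S}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ttop}{\hat{1}}
\newcommand{\bbot}{\hat{0}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\cx}{\mathcal{C}}
\newcommand{\inter}{\dashv\vdash}
\DeclareMathOperator{\Taut}{Taut}

\begin{document}

\title{Logics of term-equivalent matrices}
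\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two logical matrices are term equivalent if they have the same values, the same designated values and the same definable operations. An open problem going back to W.~Rautenberg asks whether, for finite matrices, the existence of a finite Hilbert calculus is invariant under term equivalence. The problem has one version for consequence relations and one for sets of tautologies. We answer both in the negative. We exhibit a ten-element matrix whose consequence relation is finitely based, and ceases to be so when one connective is given a second name. From it we obtain a finite matrix whose tautologies behave in the same way. The finite calculi are obtained through multiple-conclusion rules, which we reduce to ordinary ones by a disjunction that works only under a side condition. We also show that, for consequence relations, some redundancy in the language is the only possible obstruction. If a matrix is finitely based, then so is every term-equivalent matrix whose connectives are independent and have no fictitious arguments. If it also has an idempotent connective or an involutive negation, then every term-equivalent matrix is finitely based.
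\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Finite matrices whose logics have no finite Hilbert calculus have been known since the 1970's. The first were found by A.~Wro\'nski and A.~Urquhart, and three values suffice~\cite{Ur77,Wr79}. These matrices are not \emph{finitely based}: no finite set of rules generates their consequence relation. A finite matrix may even fail to be \emph{finitely axiomatizable}, in the sense that no finite set of rules generates its tautologies; see~\cite{Wo79,Dz91,Pa94}. On the positive side, W.~Rautenberg~\cite{Ra81} obtained finite bases for the two-element matrices by going through Post's classification of Boolean clones.

Post's classification identifies matrices that are term equivalent, and this raises a basic question. Does the existence of a finite calculus depend on which connectives are taken as primitive? For the identities of an algebra it does not, because equational logic allows a defined operation to be replaced by its definition anywhere in a term. A Hilbert rule, however, inspects a formula only to a fixed depth, so replacement may require infinitely many rules. B.~Herrmann and Rautenberg~\cite{HeRa92} introduced the finite replacement property to deal with this difficulty, and proved that two-element matrices are finitely based in every finite language. K.~Pa\l asi\'nska~\cite{Pa14} proved that two particular three-element matrices remain non-finitely axiomatizable under every term-equivalent change of language. She records the general problem as open in both of its versions:
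\begin{enumerate}[(P1)]
\item Is the property of being finitely based preserved under term equivalence of finite matrices?
\item Is the property of being finitely axiomatizable preserved under term equivalence of finite matrices?
\end{enumerate}
The closest approach to a counterexample that we know of is~\cite{Pa16}, where finite axiomatizability is destroyed by adding a constant. That constant is not definable, so the two matrices involved are not term equivalent.

We show that both (P1) and (P2) have a negative answer. Our method comes from the study of involutive Stone algebras by S.~Marcelino and U.~Rivieccio~\cite{MaRi21}, which does not consider these problems. They adjoin to a matrix two new values $\bbot,\ttop$ and a connective $\nabla$ that takes only these values. They prove completeness by reading a valuation off the $\nabla$-formulas in a saturated set. Finally, they use a disjunction to turn a multiple-conclusion calculus into a Hilbert one. We follow this plan with one change: the disjunction that we adjoin has a third argument, and works only when that argument takes one of certain values, called keys. Premisses that force some formula to be a key can then be handled by the multiple-conclusion method. All other sets of premisses turn out to have very few consequences, for which a short list of rules suffices. A second name for a connective gives them new consequences, which no finite calculus can derive.

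The counterexample to (P1) thus involves a redundant language. We prove that this is unavoidable, even for infinite matrices, so that (P1) has a positive answer for languages without redundancy.

The paper is divided as follows. Section~\ref{sec:prel} fixes the terminology. Section~\ref{sec:def} contains the positive results (Theorem~\ref{th:pos} and Corollary~\ref{cor:pos}). In Section~\ref{sec:ten} we introduce guarded disjunctions, use them to axiomatize a ten-valued logic (Theorem~\ref{th:basis}), and settle (P1) (Theorem~\ref{th:P1}). In Section~\ref{sec:taut} we build on that example to settle (P2) (Theorem~\ref{th:P2}). Section~\ref{sec:conc} mentions some questions that remain.

\section{Algebraic and logical preliminaries}
\label{sec:prel}

We refer to~\cite{W88} for logical matrices and to~\cite{ShSm78} for multiple-conclusion logic. \emph{All languages in this paper are finite.} Formulas are built from a countably infinite set of variables. A formula is \emph{compound} if it is not a variable. Its \emph{depth} is the height of its formation tree, variables having depth $0$.

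A \emph{matrix} is a pair $\Mt=\la\mathbf A,D\ra$, where $\mathbf A$ is an algebra and $D\subseteq A$. A \emph{valuation} is a homomorphism $v$ from the algebra of formulas to $\mathbf A$; it \emph{designates} $\phi$ if $v(\phi)\in D$. We write $\Gamma\vdash_{\Mt}\phi$ if every valuation that designates all members of $\Gamma$ designates $\phi$. This relation is finitary when $\Mt$ is finite~\cite{W88}. The set of \emph{tautologies} is $\Taut(\Mt)=\{\phi:\emptyset\vdash_{\Mt}\phi\}$. We write $\alpha\approx\beta$ if $\alpha$ and $\beta$ agree under all valuations. Borrowing a term from semigroup theory~\cite{Pe69}, we call $\alpha$ an \emph{isoterm} if $\alpha\approx\beta$ implies $\alpha=\beta$.

A \emph{multiple-conclusion rule} is a pair $\Gamma/\Delta$ of finite sets of formulas. It is \emph{valid} in $\Mt$ if every valuation that designates all members of $\Gamma$ designates some member of $\Delta$. By a \emph{rule} we mean the case $\Gamma/\phi$ of a single conclusion; axioms are the rules with $\Gamma=\emptyset$. The depth of a rule is the largest depth of its formulas. Given a set $\R$ of rules, $\vdash_{\R}$ denotes derivability by substitution instances of members of $\R$. A rule is \emph{admissible} in $\Mt$ if $\Taut(\Mt)$ is closed under its instances.

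\begin{definition}
A matrix $\Mt$ is \emph{finitely based} if ${\vdash_{\Mt}}={\vdash_{\R}}$ for some finite set $\R$ of rules, called a \emph{basis}. It is \emph{finitely axiomatizable} if $\Taut(\Mt)=\{\phi:\emptyset\vdash_{\R}\phi\}$ for some finite set $\R$ of rules.
\end{definition}

The rules in the second definition are necessarily admissible, and one may further require them to be valid. Our answer to (P2) holds under either convention.

A \emph{definition} of an $m$-ary connective $g$ in a language $\Sigma$ is a $\Sigma$-formula $\delta_g$, with variables among $p_1,\dots,p_m$, such that $g(p_1,\dots,p_m)\approx\delta_g$. Given such definitions, $\alpha^\tau$ denotes the $\Sigma$-formula obtained by unfolding all of them in $\alpha$. A \emph{definitional expansion} of $\Mt$ is obtained by adding finitely many definable connectives. A \emph{duplicate} of $f$ is a new connective interpreted by the same operation as $f$. Two matrices with the same values and the same designated values are \emph{term equivalent} if every connective of either is definable in the other. Renaming a connective, or permuting its arguments, clearly has no effect on the existence of a finite basis.

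A \emph{context} $\cx$ is a formula with exactly one occurrence of a hole, and $\cx[\alpha]$ is the result of filling the hole with $\alpha$. The \emph{path} of $\cx$ leads from its root to the hole, and the \emph{length} of $\cx$ is the number of connectives on the path. We call $\cx$ \emph{generic} if the arguments that branch off the path are pairwise distinct variables. These variables are always chosen outside the formulas used to fill the hole. Up to renaming, there are finitely many generic contexts of each length.

\section{Definable connectives and isoterms}
\label{sec:def}

In this Section matrices need not be finite. We can pass between term-equivalent matrices by first adding definable connectives and then deleting some. The second step is harmless.

\begin{lemma}
\label{lem:delete}
If a definitional expansion of $\Mt$ is finitely based, then so is $\Mt$.
\end{lemma}

\begin{proof}
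Apply $\tau$ to the rules of a basis of the expansion. The resulting rules are valid in $\Mt$. The map $\tau$ sends instances of a rule to instances of its translation, and fixes the formulas of $\Mt$. Hence it turns derivations in the expansion into the required derivations for $\Mt$.
\end{proof}

Let $\Mt^+$ be a definitional expansion of a matrix $\Mt$ with language $\Sigma$. Call a new connective $g$ \emph{eliminable} if some finite set of rules valid in $\Mt^+$ makes $\cx[g(p_1,\dots,p_m)]$ and $\cx[\delta_g]$ interderivable for all generic $\Sigma$-contexts $\cx$. This is a replacement condition in the spirit of~\cite{HeRa92}. We denote interderivability by $\inter$.

\begin{lemma}
\label{lem:add}
If $\Mt$ is finitely based and all the new connectives are eliminable, then $\Mt^+$ is finitely based.
\end{lemma}

\begin{proof}
Take a basis of $\Mt$ together with the rules that witness eliminability. We prove by induction on $\alpha$ that $\cx[\alpha]\inter\cx[\alpha^\tau]$ for every context $\cx$ whose path contains only connectives from $\Sigma$. For variables there is nothing to prove. If the main connective of $\alpha$ is in $\Sigma$, apply the induction hypothesis to its arguments one at a time. If $\alpha=g(\alpha_1,\dots,\alpha_m)$ with $g$ new, then eliminability and substitution give $\cx[\alpha]\inter\cx[\delta_g(\alpha_1,\dots,\alpha_m)]$. Now apply the induction hypothesis to the substituted copies of the $\alpha_i$, one at a time.

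In particular $\alpha\inter\alpha^\tau$. This suffices, since $\Gamma\vdash_{\Mt^+}\phi$ implies $\Gamma^\tau\vdash_{\Mt}\phi^\tau$.
\end{proof}

A basis must already be able to interchange two equivalent formulas at any depth. The next Lemma uses the same derivations to insert a third one.

\begin{lemma}
\label{lem:third}
Let $\Mt$ be finitely based. Let $\lambda,\rho$ be distinct $\Sigma$-formulas and let $\theta$ be a formula of $\Mt^+$, with $\lambda\approx\rho\approx\theta$. Then some finite set of rules valid in $\Mt^+$ yields $\cx[\lambda]\inter\cx[\rho]\inter\cx[\theta]$ for all generic $\Sigma$-contexts $\cx$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\rho$ is not a subformula of $\lambda$. Let $\R$ be a basis of $\Mt$ that shares no variable with $\rho$ or $\theta$. For a $\Sigma$-formula $\alpha$, let $\alpha^\dagger$ result from replacing all occurrences of $\rho$ by $\theta$. This is unambiguous because these occurrences cannot be nested, and we have $\alpha^\dagger\approx\alpha$. Let $\R^\dagger$ consist of the rules
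\[
(\sigma_0\Gamma)^\dagger\,/\,(\sigma_0\phi)^\dagger,
\]
where $\Gamma/\phi\in\R$ and $\sigma_0$ sends each variable of this rule either to itself or to a subformula of $\rho$. This is a finite set of valid rules.

We claim that $\dagger$ maps each instance $\sigma\Gamma/\sigma\phi$, in the language $\Sigma$, of a rule of $\R$ to an instance of a rule of $\R^\dagger$. Let $z$ be a variable of $\Gamma/\phi$. If $\sigma z$ is a subformula of $\rho$, put $\sigma_0z=\sigma z$. Otherwise put $\sigma_0z=z$ and $\sigma_1z=(\sigma z)^\dagger$. Let $\sigma_1$ fix all remaining variables. We check by induction that
\[
(\sigma\alpha)^\dagger=\sigma_1\bigl((\sigma_0\alpha)^\dagger\bigr)
\]
for every $\Sigma$-formula $\alpha$ in the variables of the rule. If one of $\sigma\alpha$ and $\sigma_0\alpha$ is a subformula of $\rho$, then they coincide, and the equation holds because $\sigma_1$ fixes the variables of $\rho$ and $\theta$. Suppose that neither is. If $\alpha$ is a variable, the equation is the definition of $\sigma_1$. If $\alpha$ is compound, then on both sides $\dagger$ commutes with the main connective, and the induction hypothesis applies. The claim follows.

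Now work in $\R\cup\R^\dagger$ and use induction on the length of $\cx$. The basis $\R$ yields $\cx[\lambda]\inter\cx[\rho]$. By the claim,
\[
(\cx[\lambda])^\dagger\inter(\cx[\rho])^\dagger=\cx[\theta].
\]
If $\rho$ does not occur in $\cx[\lambda]$, we are done. Otherwise its occurrence properly contains the displayed $\lambda$, so $\cx[\lambda]=\cx_1[\rho]$ for a shorter generic context $\cx_1$. Then $(\cx[\lambda])^\dagger=\cx_1[\theta]$, and by the induction hypothesis this is interderivable with $\cx_1[\rho]=\cx[\lambda]$.
\end{proof}

Lemmas~\ref{lem:add} and~\ref{lem:third} give the following.

\begin{corollary}
\label{cor:noniso}
A finitely based matrix remains finitely based when we add finitely many connectives whose definitions are not isoterms.
\end{corollary}

\begin{definition}
A connective $f$ is \emph{isolated} in $\Mt$ if $f(p_1,\dots,p_m)$ is an isoterm. The matrix $\Mt$ is \emph{lean} if none of its connectives is definable from the remaining ones, and each of them depends on all of its arguments.
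\end{definition}

\begin{theorem}
\label{th:pos}
Let $\Mt$ be finitely based and term equivalent to $\Mt'$. Then $\Mt'$ is finitely based in each of the following cases:
\begin{enumerate}[(i)]
\item $\Mt$ has no isolated connective;
\item $\Mt'$ is lean.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ be the two languages, which we may take to be disjoint. Fix a $\Sigma$-definition $\delta_g$ of each $g\in\Sigma'$.

(i). By Corollary~\ref{cor:noniso}, we obtain a finitely based matrix $\Mt_1$ by adding a duplicate of every connective of $\Mt$. No compound formula is an isoterm of $\Mt_1$. We show that each $g\in\Sigma'$ is eliminable over $\Mt_1$. If $\delta_g$ is compound, this follows from Lemma~\ref{lem:third}. Suppose that $\delta_g=p_i$. For each generic context $\cx_0$ of length $1$, apply Lemma~\ref{lem:third} with $\lambda=\cx_0[p_i]$ and $\theta=\cx_0[g(p_1,\dots,p_m)]$. This covers all generic contexts of positive length, and two more rules cover length $0$. Now use Lemmas~\ref{lem:add} and~\ref{lem:delete}.

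(ii). Since $\Mt'$ is lean, the definition of each $m$-ary $g\in\Sigma'$ is compound and contains all of $p_1,\dots,p_m$. Let $f\in\Sigma$ be isolated and $n$-ary, and let $\varepsilon$ be a $\Sigma'$-definition of $f$. Then $\varepsilon^\tau\approx f(p_1,\dots,p_n)$, so these two formulas are equal. Hence $\varepsilon$ has a main connective $g$, and $f(p_1,\dots,p_n)$ is a substitution instance of $\delta_g$. It follows that $\delta_g$ consists of $f$ applied to pairwise distinct variables. Thus $g$ is $f$ up to a permutation of arguments.

After renaming connectives of $\Mt'$ and permuting their arguments, we may therefore assume that $\Sigma\cap\Sigma'$ is the set of connectives isolated in $\Mt$. For $g\in\Sigma'\setminus\Sigma$, leanness forces $\delta_g$ to contain a connective from $\Sigma\setminus\Sigma'$. Add to $\Mt$ a duplicate of each member of $\Sigma\setminus\Sigma'$. By Corollary~\ref{cor:noniso} the result is finitely based, and in it no $\delta_g$ with $g\in\Sigma'\setminus\Sigma$ is an isoterm. By the same Corollary we can add these connectives $g$ as well. We have reached a finitely based definitional expansion of $\Mt'$, so Lemma~\ref{lem:delete} applies.
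\end{proof}

\begin{corollary}
\label{cor:pos}
\leavevmode
\begin{enumerate}[(i)]
\item Of two term-equivalent lean matrices, either both are finitely based or neither is.
\item Suppose that $\Mt$ is finitely based and satisfies $p\approx\alpha(p)$ for a compound formula $\alpha$ in which $p$ occurs. Then every matrix term equivalent to $\Mt$ is finitely based.
\item Every matrix term equivalent to $\Mt$ is finitely based if and only if the matrix obtained by duplicating all connectives of $\Mt$ is finitely based.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) follows from Theorem~\ref{th:pos}(ii). The others follow from Theorem~\ref{th:pos}(i): in (ii) we have $f(p_1,\dots,p_m)\approx\alpha(f(p_1,\dots,p_m))$, and in (iii) a connective that has a duplicate is not isolated.
\end{proof}

The identity required in (ii) holds whenever there is an idempotent connective or an involutive negation.

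\section{Axiomatizing a ten-valued logic}
\label{sec:ten}

In this Section we construct a finitely based finite matrix with an isolated connective that cannot be duplicated without losing the finite basis.

\subsection{Guarded disjunctions}

We need the fact that every finite matrix has a finite multiple-conclusion axiomatization. It is due to Shoesmith and Smiley~\cite{ShSm78}; we include a proof of the form that we use.

\begin{lemma}
\label{lem:mc}
For every finite matrix $\Mt$ there is a finite set $\Sr$ of multiple-conclusion rules, valid in $\Mt$, such that any matrix validating $\Sr$ validates all the multiple-conclusion rules valid in $\Mt$.
\end{lemma}

\begin{proof}
Let $\Mt$ have $n$ elements. In a matrix $\la\mathbf B,F\ra$, put $b\equiv_jb'$ if
\[
\cx[b]\in F\iff\cx[b']\in F
\]
for all generic contexts $\cx$ of length at most $j$ and all values of their variables. The assertion that $\equiv_n$ has at most $n$ classes is expressed by a universal first-order sentence without equality, with a predicate for $F$. By putting its quantifier-free part in conjunctive normal form, we express it by a finite set $\Sr_0$ of multiple-conclusion rules. These are valid in $\Mt$.

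Suppose that $\la\mathbf B,F\ra$ validates $\Sr_0$. The relations ${\equiv_0}\supseteq\dots\supseteq{\equiv_n}$ have at most $n$ classes each, so ${\equiv_j}={\equiv_{j+1}}$ for some $j<n$. Then $\equiv_j$ is a congruence and $F$ is a union of its classes. The quotient matrix has at most $n$ elements, and validates the same multiple-conclusion rules as $\la\mathbf B,F\ra$.

Up to isomorphism there are finitely many matrices with at most $n$ elements. For each of them that refutes some multiple-conclusion rule valid in $\Mt$, add one such rule to $\Sr_0$. The resulting set $\Sr$ is as required.
\end{proof}

\begin{definition}
A ternary connective $d$ is a \emph{guarded disjunction} of $\la\mathbf A,D\ra$ if there is a set $K\subseteq A$ of \emph{keys} such that
\[
d(k,a,b)\in D\iff k\in K\text{ and }(a\in D\text{ or }b\in D).
\]
We write $\alpha\lor_\eta\beta$ for $d(\eta,\alpha,\beta)$. A set of formulas is \emph{unlocked} if it contains a formula of the form $\psi\lor_\eta\psi$, and \emph{locked} otherwise.
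\end{definition}

The next result is a guarded version of the conversion~\cite[Thm.~5.37]{ShSm78} employed in~\cite{MaRi21}.

\begin{proposition}
\label{prop:guard}
Let $\Mt$ be a finite matrix with a guarded disjunction. There is a finite set $\R_\lor$ of valid rules, each having a premiss $s\lor_ks$, such that every unlocked set closed under $\R_\lor$ is closed under $\vdash_{\Mt}$.
\end{proposition}

\begin{proof}
Take $\Sr$ from Lemma~\ref{lem:mc}. Reserve three variables $k,r,s$ not used elsewhere, and write $\lor$ for $\lor_k$. Let $\R_1$ consist of the rules
\[
\frac{p}{p\lor q}\qquad\frac{p\lor q}{q\lor p}\qquad\frac{p\lor p}{p}\qquad
\frac{(p\lor q)\lor q'}{p\lor(q\lor q')}\qquad\frac{p\lor(q\lor q')}{(p\lor q)\lor q'}
\]
and the rules $\Gamma/\bigvee\Delta$ for $\Gamma/\Delta\in\Sr$, where an empty disjunction is read as a fresh variable. Let $\R_2$ consist of the rules $\{\gamma\lor r:\gamma\in\Gamma\}/\phi\lor r$ for $\Gamma/\phi\in\R_1$. All these rules preserve designation under valuations that send $k$ to a key. Adding the premiss $s\lor s$ to each of them therefore gives a finite set $\R_\lor$ of valid rules.

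Let $T$ be closed under $\R_\lor$ and contain $\psi\lor_\eta\psi$. From now on write $\lor$ for $\lor_\eta$. Let $\vdash_\eta$ denote derivability by those instances of $\R_1\cup\R_2$ that send $k$ to $\eta$. Then $T$ is closed under $\vdash_\eta$.

If $\Theta,\alpha\vdash_\eta\chi$, then $\Theta,\alpha\lor\xi\vdash_\eta\chi\lor\xi$ for every $\xi$. This follows by induction on the derivation. Members of $\Theta$ are handled by the first rule of $\R_1$. A step by a rule of $\R_1$ is replaced by the corresponding rule of $\R_2$. For a step by a rule of $\R_2$, reassociate the premisses, apply the same rule, and reassociate the conclusion. Consequently, if $\Theta,\alpha\vdash_\eta\chi$ and $\Theta,\beta\vdash_\eta\chi$, then from $\Theta$ and $\alpha\lor\beta$ we derive in turn $\chi\lor\beta$, $\beta\lor\chi$, $\chi\lor\chi$ and $\chi$.

Let $\phi\notin T$. Extend $T$ to a set $T'$ that is maximal among the $\vdash_\eta$-closed sets omitting $\phi$. By the preceding paragraph, $\alpha\lor\beta\in T'$ implies $\alpha\in T'$ or $\beta\in T'$. Hence the algebra of formulas, with $T'$ as designated set, validates $\Sr$. By Lemma~\ref{lem:mc} it validates all rules valid in $\Mt$. As $\vdash_{\Mt}$ is finitary, $T\nvdash_{\Mt}\phi$.
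\end{proof}

\subsection{Adding $\bbot$ and $\ttop$ to an automaton}

We start from a partial automaton. Its \emph{states} are the four pairs $(i,m)\in\{0,1\}^2$; we call $i$ the \emph{level} and $m$ the \emph{mark}. Its \emph{letters} are the four triples
\[
(0,0,0),\qquad(0,1,0),\qquad(1,1,0),\qquad(1,1,1).
\]
The letter $(i,j,m)$ leads from level $i$ to level $j$, and has mark $m$. The set $K$ of keys consists of the three letters with $i=j$. (Words with a single change of level are familiar from McKenzie's construction in~\cite{Mc96}.)

Let $A$ consist of the states, the letters and two new values $\bbot,\ttop$. Put $D=\{(1,1),\ttop\}$. The operations $\cdot$, $\preceq$ and $d$ are given by the following clauses, \emph{and take the value $\bbot$ in all other cases}:
\begin{align*}
(i,m)\cdot(i,j,m')&=(j,\max(m,m')),\\
(i,m)\preceq(j,m')&=\ttop\quad\text{if }i\le j,\\
d(k,a,b)&=\ttop\quad\text{if }k\in K\text{ and }\{a,b\}\cap D\neq\emptyset.
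\end{align*}
Thus $d$ is a guarded disjunction. We let $\cdot$ bind more tightly than $\preceq$ and associate to the left. We abbreviate $\alpha\preceq\alpha$ by $\nabla\alpha$. This formula has value $\ttop$ if the value of $\alpha$ is a state, and $\bbot$ otherwise.

With a view to Section~\ref{sec:taut}, we allow further connectives. An operation $g(k,\bar y)$ on $A$, of positive arity, is \emph{guarded} if its value is $\bbot$ whenever $k\notin K$. For a finite family $G$ of guarded operations that includes $d$, put
\[
\Mt_G=\la\la A;\cdot,\preceq,G\ra,D\ra.
\]
For (P1) it is enough to take $G=\{d\}$.

\begin{theorem}
\label{th:basis}
The matrix $\Mt_G$ is finitely based. A basis consists of $\R_\lor$, the rules
\[
\frac{p\preceq q}{\nabla p}\ \rr_1\qquad
\frac{p\preceq q}{\nabla q}\ \rr_2\qquad
\frac{p\preceq q\,,\ q\preceq r}{p\preceq r}\ \rr_3\qquad
\frac{\nabla(p\cdot x)}{p\preceq p\cdot x}\ \rr_4
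\]
\[
\frac{\nabla(p\cdot x)\,,\ \nabla(q\cdot x)}{p\preceq q}\ \rr_5\qquad
\frac{\nabla(p\cdot x)\,,\ p\preceq q\,,\ q\preceq p}{p\cdot x\preceq q\cdot x}\ \rr_6\qquad
\frac{p\cdot x}{\nabla(p\cdot x)}\ \rr_7
\]
\[
\frac{p\,,\ \nabla p\,,\ \nabla q}{q\preceq p}\ \rr_8\qquad
\frac{\nabla(p\cdot x)\,,\ \nabla x}{q}\ \rr_9\qquad
\frac{\nabla(p\cdot x)\,,\ x}{q}\ \rr_{10}
\]
\[
\frac{\nabla(p\cdot(x\cdot y))}{q}\ \rr_{11}\qquad
\frac{\nabla(p\cdot(x\preceq y))}{q}\ \rr_{12}\qquad
\frac{\nabla(x\preceq y)}{q}\ \rr_{13}
\]
and the \emph{unlocking rules} $\gamma/\gamma\lor_k\gamma$, where $\gamma$ is one of
\[
p\cdot k\preceq p,\qquad g(k,\bar y),\qquad\nabla g(k,\bar y),\qquad\nabla(p\cdot g(k,\bar y))\qquad(g\in G).
\]
\end{theorem}

\begin{proof}
The rules $\rr_1$--$\rr_8$ are valid by the definitions of $\cdot$ and $\preceq$, and because $(1,1)$ is the only designated state. The premisses of $\rr_9$--$\rr_{13}$ cannot be designated. The premiss of an unlocking rule can be designated only if $k$ is sent to a key, so these rules are valid too.

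For completeness, let $T$ be closed under the rules and let $T\vdash_{\Mt_G}\phi$. We must show that $\phi\in T$. We may assume that $T$ is not the set of all formulas and, by Proposition~\ref{prop:guard}, that $T$ is locked. Thus none of $\rr_9$--$\rr_{13}$, and no unlocking rule, has an instance with all premisses in $T$.

\smallskip
\emph{Step 1: the shape of $T$.} Put
\[
W=\{\alpha:\nabla\alpha\in T\},\qquad X=\{\xi:\alpha\cdot\xi\in W\text{ for some }\alpha\}.
\]
Write $\alpha\le\beta$ if $(\alpha\preceq\beta)\in T$. By $\rr_1$--$\rr_3$ this is a preorder on $W$. Let $\equiv$ be the associated equivalence and $<$ the strict part. By $\rr_4$, $\rr_1$ and the first unlocking rule,
\begin{equation}
\label{eq:strict}
\alpha\cdot\xi\in W\quad\text{implies}\quad\alpha\in W\text{ and }\alpha<\alpha\cdot\xi.
\end{equation}
No member of $T\cup W\cup X$ has its main connective in $G$, since $T$ is locked. By $\rr_9$--$\rr_{12}$, the members of $X$ are variables that lie outside $T\cup W$. By $\rr_{13}$ and~\eqref{eq:strict}, every member of $W$ has the form $p\cdot y_1\cdots y_n$, where $n\ge0$, $p\in W$ is a variable and $y_1,\dots,y_n\in X$. By $\rr_7$, each member of $T\setminus W$ is either a variable or a formula $\alpha\preceq\beta$ with $\alpha,\beta\in W$. By $\rr_8$, each member of $T\cap W$ lies above all members of $W$.

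\smallskip
\emph{Step 2: valuations that designate $T$.} Let $\mathcal U$ consist of $W$ and the sets ${\uparrow}\alpha=\{\beta:\alpha\le\beta\}$ for $\alpha\in W$. For $U\in\mathcal U$, let $\chi_U$ be the characteristic function of $U$. Define a valuation $v_U$ by
\[
v_U(z)=\begin{cases}
(\chi_U(z),1)&\text{if }z\in W,\\
(\chi_U(\alpha),\chi_U(\alpha\cdot z),0)&\text{if }z\in X\text{ and }\alpha\cdot z\in W,\\
\ttop&\text{if }z\in T\setminus W,\\
\bbot&\text{otherwise.}
\end{cases}
\]
The second clause gives a letter by~\eqref{eq:strict}. It does not depend on $\alpha$: if $\alpha\cdot z$ and $\beta\cdot z$ are in $W$, then $\alpha\equiv\beta$ by $\rr_5$, and $\alpha\cdot z\equiv\beta\cdot z$ by $\rr_6$. By induction, $v_U(\alpha)=(\chi_U(\alpha),1)$ for all $\alpha\in W$. Since $U$ is an up-set containing $T\cap W$, Step~1 shows that $v_U$ designates all members of $T$. Hence it designates $\phi$.

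\smallskip
\emph{Step 3: no formula is a key under all the $v_U$.} Suppose that $\eta$ is a shortest such formula. Its main connective is not $\cdot$ or $\preceq$, since these never yield letters. It is not in $G$, since the first argument would then be a shorter example. So $\eta$ is a variable, and $\eta\in X$. Choose $\alpha\cdot\eta\in W$ and let $U={\uparrow}(\alpha\cdot\eta)$. By~\eqref{eq:strict}, $v_U(\eta)=(0,1,0)\notin K$, a contradiction. It follows that every formula with main connective in $G$ has value $\bbot$ under some $v_U$.

\smallskip
\emph{Step 4: a formula that is a state under all the $v_U$ belongs to $W$.} We use induction. For variables this is clear. By Step~3, a compound formula with this property has the form $\beta\cdot\xi$. Then $\beta\in W$ by the induction hypothesis. The formula $\xi$ is a letter under all the $v_U$, so by Step~3 it is a variable in $X$. Choose $\beta'\cdot\xi\in W$. Since $v_U(\beta\cdot\xi)$ is a state, $\chi_U(\beta)=\chi_U(\beta')$ for all $U\in\mathcal U$. Thus $\beta\equiv\beta'$, and $\rr_6$ and $\rr_2$ give $\beta\cdot\xi\in W$.

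\smallskip
\emph{Step 5: $\phi\in T$.} By Steps~2 and~3, the main connective of $\phi$ is not in $G$. If $\phi$ is $\alpha\preceq\beta$, then $\alpha,\beta\in W$ by Step~4, and the choice $U={\uparrow}\alpha$ shows that $\alpha\le\beta$, that is, $\phi\in T$. If $\phi$ is a variable outside $W$, then its value is $\ttop$, so $\phi\in T$. In the remaining cases Step~4 gives $\phi\in W$.

So let $\phi=p\cdot y_1\cdots y_n\in W$, and put $\phi_j=p\cdot y_1\cdots y_j$. By~\eqref{eq:strict}, $\phi_0<\dots<\phi_n$. Modify $v_W$ by giving mark $0$ to $p,y_1,\dots,y_n$ and mark $1$ to all other variables in $W\cup X$. This is possible because all levels under $v_W$ equal $1$. The new valuation sends $\phi$ to $(1,0)$, so it fails to designate some $\psi\in T$. Only marks have changed. Hence $\psi\in W$, and all variables of $\psi$ now have mark $0$. Thus $\psi=p\cdot y_{i_1}\cdots y_{i_m}$ for some indices $i_1,\dots,i_m$.

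Suppose that an initial segment of $\psi$ equals $\phi_j$ and is followed by $y_i$. Both $\phi_j\cdot y_i$ and $\phi_{i-1}\cdot y_i$ are in $W$. By $\rr_5$ we get $\phi_j\equiv\phi_{i-1}$, so $i=j+1$. By induction, $m\le n$ and $\psi=\phi_m$. Finally $\phi_n\le\psi$, because $\psi\in T\cap W$. Hence $m=n$ and $\phi=\psi\in T$.
\end{proof}

\subsection{Adding a definable connective}
\label{ss:dup}

Fix $n\ge1$ and distinct variables $x_0,\dots,x_n$. Put
\[
u_j=x_0\cdot x_1\cdots x_j,\qquad T_n=\{u_n\}\cup\{u_i\preceq u_j:0\le i\le j\le n\}.
\]

\begin{corollary}
\label{cor:Tn}
$T_n$ is the set of all consequences of $u_n$ in $\Mt_G$.
\end{corollary}

\begin{proof}
Each member of $T_n$ is clearly a consequence of $u_n$. The set $T_n$ is closed under $\rr_1$--$\rr_8$; for $\rr_5$, note that $u_j$ is determined by its last variable. No other rule of Theorem~\ref{th:basis} has an instance with all premisses in $T_n$.
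\end{proof}

Let $\Mt_G^\circ$ be the expansion of $\Mt_G$ by a duplicate $\circ$ of the connective $\cdot$. A \emph{product} is a formula with main connective $\cdot$ or $\circ$, and each occurrence of $*$ below stands for one of these two. Let $\alpha^\flat$ result from $\alpha$ by replacing every $\circ$ with $\cdot$. We call $\alpha$ \emph{twisted} if $\alpha^\flat\in\{u_1,\dots,u_n\}$ and $x_0\circ x_1$ is a subformula of $\alpha$.

To each substitution $\sigma$ we associate a valuation $v_\sigma$ in $\Mt_G^\circ$:
\[
v_\sigma(z)=\begin{cases}
(1,0)&\text{if $\sigma z$ is twisted,}\\
(1,1)&\text{if $(\sigma z)^\flat\in\{u_0,\dots,u_n\}$ and $\sigma z$ is not twisted,}\\
(1,1,0)&\text{if }\sigma z\in\{x_1,\dots,x_n\},\\
\ttop&\text{if }(\sigma z)^\flat\in T_n\setminus\{u_n\},\\
\bbot&\text{otherwise.}
\end{cases}
\]

\begin{lemma}
\label{lem:twist}
If $\alpha$ has depth less than $n$ and $(\sigma\alpha)^\flat\in T_n$, then $v_\sigma$ designates $\alpha$ if and only if $\sigma\alpha$ is not twisted.
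\end{lemma}

\begin{proof}
Any formula $\beta$ with $(\sigma\beta)^\flat=u_j$ is a left-associated product $z_0*z_1*\dots*z_k$ of variables, where $k\ge0$, $(\sigma z_0)^\flat=u_{j-k}$ and $\sigma z_1,\dots,\sigma z_k\in\{x_1,\dots,x_n\}$. Hence $v_\sigma(\beta)=v_\sigma(z_0)$, which is a state of level $1$.

Suppose that $(\sigma\alpha)^\flat=u_n$, and apply this to $\beta=\alpha$. Here $k<n$, so $\sigma z_0$ contains the innermost connective of $\sigma\alpha$. Thus $\sigma\alpha$ is twisted exactly when $\sigma z_0$ is, that is, exactly when $v_\sigma(\alpha)=(1,0)$.

Suppose instead that $(\sigma\alpha)^\flat$ is $u_i\preceq u_j$. Then $\sigma\alpha$ is not twisted. Either $\alpha$ is a variable, or it is $\beta_1\preceq\beta_2$ with both $v_\sigma(\beta_1)$ and $v_\sigma(\beta_2)$ states of level $1$. In both cases $v_\sigma(\alpha)=\ttop$.
\end{proof}

\begin{theorem}
\label{th:P1}
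The ten-element matrices $\Mt_G$ and $\Mt_G^\circ$ are term equivalent. The first is finitely based and the second is not.
\end{theorem}

\begin{proof}
Only the last assertion remains to be proved. Let $\R$ be a finite set of rules valid in $\Mt_G^\circ$, and choose $n\ge1$ greater than their depths. Put
\[
Y=\{\alpha:\alpha^\flat\in T_n\text{ and $\alpha$ is not twisted}\}.
\]
Let $\Gamma/\phi\in\R$ and $\sigma\Gamma\subseteq Y$. By validity and Corollary~\ref{cor:Tn}, $(\sigma\phi)^\flat\in T_n$. By Lemma~\ref{lem:twist}, $v_\sigma$ designates all members of $\Gamma$, and hence $\phi$. By the same Lemma, $\sigma\phi\in Y$.

Thus $Y$ is closed under $\R$. It contains $u_n$ but omits $(x_0\circ x_1)\cdot x_2\cdots x_n$, which is a consequence of $u_n$. So $\R$ is not a basis.
\end{proof}

If one wants distinct connectives to have distinct tables, it suffices to swap the arguments of $\circ$. The example also shows that Theorem~\ref{th:pos}(ii) is sharp.

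\begin{corollary}
Neither of the two requirements in the definition of a lean matrix can be dropped from Theorem~\ref{th:pos}(ii), even for finite matrices.
\end{corollary}

\begin{proof}
Let $G=\{d\}$. Every connective of $\Mt_G^\circ$ depends on all of its arguments, so the first requirement is needed.

For the second, obtain $\Mt'$ from $\Mt_G$ by replacing $\cdot$ with the ternary connective $f(p,x,z)=p\cdot x$. No connective of $\Mt'$ is definable from the others. Indeed, none is a projection, and only $f$ yields states. A compound formula in $f,\preceq$ has value $\bbot$ if no variable is sent to a state, so it cannot define $d$. A compound formula in $f,d$ has value $\bbot$ if no variable is sent to a letter, so it cannot define $\preceq$.

The definition $f(p,x,p)$ of $\cdot$ and $\circ$ is not an isoterm. If $\Mt'$ were finitely based, then so would be $\Mt_G^\circ$, by Corollary~\ref{cor:noniso} and Lemma~\ref{lem:delete}.
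\end{proof}

\section{Axiomatizing tautologies}
\label{sec:taut}

The matrix $\Mt_G$ has no tautologies, since $\{\bbot\}$ is a subalgebra. To settle (P2) we shall encode a consequence $\beta\vdash_{\Mt_G}\gamma$ as a tautology $J(\alpha,\beta,\gamma)$. The extra argument $\alpha$ is there to prevent rules from reasoning by cases on the hypothesis $\beta$. When $\beta=u_n$, we take for $\alpha$ the same product associated to the right. A change near the root of either formula then has to be matched by a change deep inside the other.

\subsection{Adding two coordinates}

Let
\[
B=\{00,01,11,\bbot,\ttop\},\qquad C=\{0,\va,\vb,\star\},\qquad E=A\times B\times C.
\]
Order $C$ with $0$ at the bottom, $\star$ at the top, and $\va,\vb$ incomparable. Our language consists of $\cdot$, $\preceq$, $d$, a unary connective $\kappa_e$ for each $e\in E$, two unary connectives $I_B,I_C$, and a ternary connective $J$. We first interpret it in three matrices. Below, $e=(a,b,c)$.

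\begin{enumerate}[(i)]
\item On $A$, let $\kappa_e(x)=a$ if $x\in K$, and $\kappa_e(x)=\bbot$ otherwise. Let $I_B,I_C,J$ have constant value $\bbot$. All these operations are guarded, so together with $\cdot,\preceq,d$ they give a matrix of the form $\Mt_G$. We denote it by $\Mt$.

\item The matrix $\Bt$ has universe $B$ and designated value $\ttop$. Put $ij\cdot jk=ik$, and let all other products be $\bbot$; this operation is associative. Put $(x\preceq y)=\ttop$ if $x=y$, and $d(k,x,y)=\ttop$ if $\ttop\in\{x,y\}$, with value $\bbot$ otherwise. The connective $\kappa_e$ has constant value $b$, and $I_B,I_C,J$ have constant value $\bbot$.

\item The matrix $\Ct$ has universe $C$ and designated set $D_C=\{0,\va\}$. Put $x\cdot y=\vb$ if $x\ge\va$ and $y\ge\vb$, and put $\kappa_e(\star)=c$. In all other cases, and for all other connectives, the value is $0$.
\end{enumerate}

The matrix $\Nt$ has universe $E\cup\{\tv\}$, where $\tv$ is a new value and the only designated one. Put $o=(\bbot,\bbot,0)$, and let $\pi\colon E\cup\{\tv\}\to E$ fix $E$ and send $\tv$ to $o$. We write $\pi(x)=(x_A,x_B,x_C)$. The connectives $\cdot,\preceq,d,\kappa_e$ are computed by applying $\pi$ to the arguments and then working coordinatewise. The other three take only the values $\tv$ and $o$, as follows:
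\begin{align*}
I_B(x)=\tv&\iff x_B=\ttop,\\
I_C(x)=\tv&\iff x_C\in D_C,\\
J(x,y,z)=\tv&\iff x_B=y_B\text{ and }(x_C\in D_C\text{ or }y_A\notin D\text{ or }z_A\in D).
\end{align*}

The map $\pi$ is a homomorphism onto the product of the three algebras. So every valuation in $\Nt$ has three \emph{coordinates}, which are valuations in $\Mt$, $\Bt$ and $\Ct$. These can be prescribed independently, which gives the following description.

\begin{lemma}
\label{lem:tautN}
The tautologies of $\Nt$ are exactly the following formulas:
\begin{enumerate}[(i)]
\item $I_B(\alpha)$ with $\alpha\in\Taut(\Bt)$;
\item $I_C(\alpha)$ with $\alpha\in\Taut(\Ct)$;
\item $J(\alpha,\beta,\gamma)$, where $\alpha\approx\beta$ in $\Bt$, and either $\alpha\in\Taut(\Ct)$ or $\beta\vdash_{\Mt}\gamma$.
\end{enumerate}
\end{lemma}

Let $c_\star$ be the valuation in $\Ct$ that sends all variables to $\star$. The operations of $\Ct$ are monotone and $D_C$ is a down-set. Hence $\alpha\in\Taut(\Ct)$ if and only if $c_\star(\alpha)\in D_C$. We shall need to control the value $\star$, which only a connective $\kappa_{(a,b,\star)}$ can produce. \emph{From now on we omit these connectives from the language of all four matrices.} Lemma~\ref{lem:tautN} is unaffected, and no compound formula takes the value $\star$ in $\Ct$.

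\begin{proposition}
\label{prop:axN}
The tautologies of $\Nt$ are generated by a finite set of valid rules.
\end{proposition}

\begin{proof}
In $\Bt$ the connective $d$ is a guarded disjunction for which every value is a key. By Proposition~\ref{prop:guard}, the corresponding set $\R_\lor$ and the axiom $(p\preceq p)\lor_p(p\preceq p)$ form a basis $\R_B$ of $\Bt$.

Let $\R_C$ consist of the rule $q/p\cdot q$, which is valid in $\Ct$, and the tautologies of $\Ct$ of depth at most $3$. Up to renaming, this set is finite. We claim that it generates $\Taut(\Ct)$. If a compound formula is not a product, its value under $c_\star$ depends only on its main connective and on whether its first argument is a variable. A product $\beta\cdot\gamma$ is a tautology if and only if $\gamma$ is one or $c_\star(\beta)\ngeq\va$. Moreover, $c_\star(\beta)\ge\va$ if and only if $\beta$ is a variable or has the form $\kappa_{(a,b,\va)}(z)$ with $z$ a variable. Consider now a tautology that does not follow from a shorter one by $q/p\cdot q$. By these observations, it remains a tautology when its subformulas at distance $3$ from the root are replaced by distinct fresh variables. So it is an instance of an axiom of $\R_C$, and the claim follows.

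Let $\R_A$ be a basis of $\Mt$, given by Theorem~\ref{th:basis}. Each of its rules has a premiss, since $\Mt$ has no tautologies. Take the rules
\[
\frac{\{I_B(\gamma):\gamma\in\Gamma\}}{I_B(\phi)}\qquad
\frac{\{I_C(\gamma):\gamma\in\Gamma\}}{I_C(\phi)}\qquad
\frac{\{J(x,y,\gamma):\gamma\in\Gamma\}}{J(x,y,\phi)}
\]
for $\Gamma/\phi$ in $\R_B$, $\R_C$ and $\R_A$ respectively, with $x,y$ fresh, together with
\[
\frac{I_B(x\preceq y)}{J(x,y,y)}\qquad\frac{I_B(x\preceq y)\,,\ I_C(x)}{J(x,y,z)}.
\]
They are valid in $\Nt$. The first two families generate the tautologies in items (i) and (ii) of Lemma~\ref{lem:tautN}. For a tautology $J(\alpha,\beta,\gamma)$ we can therefore derive $I_B(\alpha\preceq\beta)$. If $\alpha\in\Taut(\Ct)$, we apply the last rule. Otherwise we derive $J(\alpha,\beta,\beta)$, and then follow an $\R_A$-derivation of $\gamma$ from $\beta$ in the third argument.
\end{proof}

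\subsection{Adding a definable connective again}

Let $\Nt^\circ$ be the expansion of $\Nt$ by a duplicate $\circ$ of $\cdot$. We expand $\Mt$, $\Bt$ and $\Ct$ in the same way, so that Lemma~\ref{lem:tautN} continues to hold. The connectives $\kappa_e$ allow us to refute admissibility by means of valuations.

\begin{lemma}
\label{lem:adm}
Let $\Gamma/\phi$ be admissible in $\Nt^\circ$, and let $v$ be a valuation whose third coordinate sends no variable to $\star$. If $v$ designates all members of $\Gamma$, then it designates $\phi$.
\end{lemma}

\begin{proof}
Fix a variable $q$. Define a substitution $\mu$ by $\mu z=\kappa_{v(z)}(q)$ if $v(z)\in E$, and $\mu z=I_B(q\preceq q)$ if $v(z)=\tv$. For any valuation $w$, compare the valuation $w\mu$ with $v$. They send the same variables to $\tv$, and have the same second coordinate. The first coordinate of $w\mu$ is either that of $v$ or constantly $\bbot$. Its third coordinate is either that of $v$ or constantly $0$.

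As $\bbot\notin D$ and $0\in D_C$, the clauses for $I_B$, $I_C$ and $J$ show that $w\mu$ designates every formula that $v$ designates. Thus $\mu\Gamma$ consists of tautologies, and so $\mu\phi$ is a tautology. Taking $w(q)=(k,\bbot,\star)$ with $k\in K$, we get $w\mu=v$. Hence $v(\phi)=\tv$.
\end{proof}

We keep the notation of Subsection~\ref{ss:dup}. The \emph{list of factors} of a formula is defined recursively: that of a product is the concatenation of the lists of its two arguments, and any other formula is its own only factor. For $0\le j\le n+1$, let $w_j$ be the valuation in $\Bt$ that sends $x_i$ to $00$, $01$ or $11$ according as $i<j$, $i=j$ or $i>j$, and sends all other variables to $\bbot$.

\begin{lemma}
\label{lem:factors}
Let $0\le l\le n$. Suppose that $w_{n+1}(\beta)=00$, and that $w_j(\beta)=01$ whenever $l\le j\le n$. Then the list of factors of $\beta$ ends with $x_l,\dots,x_n$, and each of these variables occurs just once in the list.
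\end{lemma}

\begin{proof}
Every factor has value $00$ under $w_{n+1}$. So it is either one of $x_0,\dots,x_n$, or a formula $\kappa_e(\xi)$ with constant value $00$. Let $l\le j\le n$. Since $w_j(\beta)=01$, exactly one factor has value $01$ under $w_j$, the earlier ones have value $00$, and the later ones have value $11$. Thus $x_j$ occurs once in the list, and the entries after it are precisely the occurrences of the $x_i$ with $i>j$. As this holds for all such $j$, the result follows.
\end{proof}

\begin{theorem}
\label{th:P2}
The matrices $\Nt$ and $\Nt^\circ$, which have $201$ elements and one designated value, are term equivalent. The tautologies of $\Nt$ are generated by finitely many valid rules. Those of $\Nt^\circ$ are not generated by any finite set of admissible rules.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:axN}, only the last assertion needs proof. Let $\R$ be a finite set of rules admissible in $\Nt^\circ$. Let $h\ge1$ bound their depths, and put $n=2h+1$. Define $t_n=x_n$, and $t_j=x_j\cdot t_{j+1}$ for $0\le j<n$. Let
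\[
Z=\{J(\alpha,\beta,\gamma):\alpha^\flat=t_0,\ \beta^\flat=\gamma^\flat=u_n,\ \text{$\gamma$ is twisted and $\beta$ is not}\}.
\]
The product of $\Bt$ is associative, so by Lemma~\ref{lem:tautN} this is a non-empty set of tautologies. It suffices to show that $\Taut(\Nt^\circ)\setminus Z$ is closed under $\R$.

Suppose, on the contrary, that $\Gamma/\phi\in\R$, that $\sigma\Gamma\subseteq\Taut(\Nt^\circ)\setminus Z$, and that $\sigma\phi\in Z$. Define a valuation $c$ in $\Ct$ by
\[
c(z)=\begin{cases}
\va&\text{if }\sigma z\in\{x_0,\dots,x_{h-1}\},\\
\vb&\text{if }(\sigma z)^\flat\in\{t_0,\dots,t_h\},\\
0&\text{otherwise.}
\end{cases}
\]
Define a valuation $v$ in $\Nt^\circ$ by $v(z)=\tv$ if the variable $z$ is itself a member of $\Gamma$, and
\[
v(z)=\bigl(v_\sigma(z),\,w_0(\sigma z),\,c(z)\bigr)
\]
otherwise. If $z\in\Gamma$, then $\sigma z$ has main connective $I_B$, $I_C$ or $J$, so the displayed triple equals $o=\pi(\tv)$. Hence the coordinates of $v$ are $v_\sigma$, $w_0\sigma$ and $c$. We show that $v$ designates all members of $\Gamma$ but not $\phi$, contradicting Lemma~\ref{lem:adm}.

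\smallskip
\emph{Step 1: the conclusion.} If $\phi$ is a variable, then $v(\phi)\neq\tv$ because $\phi\notin\Gamma$. Otherwise $\phi=J(\alpha,\beta,\gamma)$ with $(\sigma\alpha)^\flat=t_0$. So $\alpha$ is a right-associated product of variables $z_0,\dots,z_k$, where $0\le k<h$, $\sigma z_i=x_i$ for $i<k$, and $(\sigma z_k)^\flat=t_k$. Hence $c(\alpha)=\vb\notin D_C$. By Lemma~\ref{lem:twist}, $v_\sigma(\beta)\in D$ and $v_\sigma(\gamma)\notin D$. Thus $v(\phi)\neq\tv$.

\smallskip
\emph{Step 2: premisses whose main connective is not $J$.} Variables in $\Gamma$ are designated by definition. If $I_B(\alpha)\in\Gamma$, then $\sigma\alpha$ is a tautology of $\Bt$, so $w_0(\sigma\alpha)=\ttop$. Suppose that $I_C(\alpha)\in\Gamma$. We have $c(z)\le c_\star(\sigma z)$ for every variable $z$. By monotonicity $c(\alpha)\le c_\star(\sigma\alpha)\in D_C$, so $c(\alpha)\in D_C$. By Lemma~\ref{lem:tautN} there are no other cases.

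\smallskip
\emph{Step 3: a premiss $J(\alpha,\beta,\gamma)$.} Its image under $\sigma$ is a tautology, so $\sigma\alpha\approx\sigma\beta$ in $\Bt$. In particular $w_0(\sigma\alpha)=w_0(\sigma\beta)$. We assume that $c(\alpha)\notin D_C$ and $v_\sigma(\beta)\in D$, and must prove that $v_\sigma(\gamma)\in D$.

Under $c$ no formula has value $\star$, so compound formulas other than products have value $0$, and only variables have value $\va$. By induction on $\alpha$, the equality $c(\alpha)=\vb$ therefore implies
\begin{equation}
\label{eq:alpha}
(\sigma\alpha)^\flat=y_1\cdot(y_2\cdot(\cdots(y_m\cdot t_h)\cdots))
\end{equation}
for some $m\ge0$ and $y_1,\dots,y_m\in\{x_0,\dots,x_{h-1}\}$. Thus $\sigma\alpha$ satisfies the hypotheses of Lemma~\ref{lem:factors} with $l=h$, and hence so does $\sigma\beta$. The list of factors of $\sigma\beta$ therefore ends with the $h+2$ variables $x_h,\dots,x_n$.

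Write $\beta=\beta_0*\beta_1*\dots*\beta_k$, associated to the left, where $\beta_0$ is not a product and $0\le k\le h$. Since $v_\sigma(\beta)\in D$, we have $v_\sigma(\beta_0)\neq\bbot$, and $v_\sigma(\beta_i)$ is a letter for $i\ge1$. Each such $\beta_i$ is either a variable that $\sigma$ sends to a variable, or a compound formula that is not a product. In both cases $\sigma\beta_i$ is a single factor. It follows that $\sigma\beta_i=x_{n-k+i}$ for $i\ge1$, and that $\sigma\beta_0$ is a product whose last factor is $x_{n-k}$. As $\beta_0$ itself is not a product, it is a variable. The definition of $v_\sigma$ now gives $(\sigma\beta_0)^\flat=u_{n-k}$. Hence $(\sigma\beta)^\flat=u_n$, and by Lemma~\ref{lem:twist} the formula $\sigma\beta$ is not twisted.

We now have $\sigma\alpha\approx u_n$ in $\Bt$, so Lemma~\ref{lem:factors} applies to $\sigma\alpha$ with $l=0$. Together with~\eqref{eq:alpha}, it gives $(\sigma\alpha)^\flat=t_0$. This is not a tautology of $\Ct$, since $c_\star(t_0)=\vb$. By Lemma~\ref{lem:tautN} and Corollary~\ref{cor:Tn}, $(\sigma\gamma)^\flat\in T_n$. If $\sigma\gamma$ were twisted, we would have $(\sigma\gamma)^\flat=u_n$ and $\sigma J(\alpha,\beta,\gamma)\in Z$, contrary to assumption. So $\sigma\gamma$ is not twisted, and Lemma~\ref{lem:twist} gives $v_\sigma(\gamma)\in D$.
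\end{proof}

\section{Conclusions and future work}
\label{sec:conc}

The definable operations and the designated values of a finite matrix do not determine whether it is finitely based, nor whether it is finitely axiomatizable. A classification of finitely based matrices by their clones, as in the two-valued case, must therefore specify the language. The results of Section~\ref{sec:def} identify two natural choices. A lean language, when one exists, has a finite basis as soon as any language does. A language in which every connective is duplicated has a finite basis only if all languages do.

Some questions remain. By~\cite{HeRa92} and Theorem~\ref{th:P1}, the least size of a counterexample to (P1) lies between three and ten, and we do not know its exact value. We have made no attempt to minimize the counterexample to (P2). Finally, the proof of Lemma~\ref{lem:third} uses derivations from premisses, and does not apply to calculi that only generate tautologies. We do not know whether finite axiomatizability is invariant under term equivalence of lean finite matrices.

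\begin{thebibliography}{99}

\bibitem{Dz91}
W.~Dziobiak, A finite matrix whose set of tautologies is not finitely axiomatizable, \emph{Reports on Mathematical Logic} 25 (1991), 105--112.

\bibitem{HeRa92}
B.~Herrmann and W.~Rautenberg, Finite replacement and finite Hilbert-style axiomatizability, \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 38 (1992), 327--344.

\bibitem{MaRi21}
S.~Marcelino and U.~Rivieccio, Logics of involutive Stone algebras, arXiv preprint, February 2021.

\bibitem{Mc96}
R.~McKenzie, The residual bounds of finite algebras, \emph{International Journal of Algebra and Computation} 6 (1996), 1--28.

\bibitem{Pa94}
K.~Pa\l asi\'nska, Three-element nonfinitely axiomatizable matrices, \emph{Studia Logica} 53 (1994), 361--372.

\bibitem{Pa14}
K.~Pa\l asi\'nska, Three-element non-finitely axiomatizable matrices and term-equivalence, \emph{Logic and Logical Philosophy} 23 (2014), 481--497.

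\bibitem{Pa16}
K.~Pa\l asi\'nska, Expansion by a new constant may change the finite axiomatization property of a matrix, \emph{Technical Transactions, Fundamental Sciences} 1-NP (2016), 131--136.

\bibitem{Pe69}
P.~Perkins, Bases for equational theories of semigroups, \emph{Journal of Algebra} 11 (1969), 298--314.

\bibitem{Ra81}
W.~Rautenberg, 2-element matrices, \emph{Studia Logica} 40 (1981), 315--353.

\bibitem{ShSm78}
D.~J.~Shoesmith and T.~J.~Smiley, \emph{Multiple-Conclusion Logic}, Cambridge University Press, 1978.

\bibitem{Ur77}
A.~Urquhart, A finite matrix whose consequence relation is not finitely axiomatizable, \emph{Reports on Mathematical Logic} 9 (1977), 71--73.

\bibitem{W88}
R.~W\'ojcicki, \emph{Theory of Logical Calculi}, Kluwer, Dordrecht, 1988.

\bibitem{Wo79}
P.~Wojtylak, Strongly finite logics: finite axiomatizability and the problem of supremum, \emph{Bulletin of the Section of Logic} 8 (1979), 99--111.

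\bibitem{Wr79}
A.~Wro\'nski, A three element matrix whose consequence operation is not finitely based, \emph{Bulletin of the Section of Logic} 8 (1979), 68--71.

\end{thebibliography}

\end{document}
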